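\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Real folds and generic identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N07; Secondary 14N05, 14E05, 14P05, 15A69}
\keywords{Secant varieties, Segre-Veronese varieties, identifiability, sums of squares, tangential projections}

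\begin{abstract}
We determine all spaces $\Sym^{d_1}\C^{n_1+1}\otimes\cdots\otimes\Sym^{d_r}\C^{n_r+1}$, with every $d_i\geq 2$, whose general tensor has a unique minimal decomposition. For $r\geq 2$ they are exactly the spaces $\Sym^{d}\C^2\otimes\Sym^2\C^{k+1}$ with $d$ odd. The main new tool is an obstruction coming from the real points of the secant map. It also proves non identifiability in the presence of a linear factor of arbitrary dimension.
\end{abstract}

\maketitle

\section{Introduction}

In many applications the unknown parameters of a model are the summands in a shortest expression of a tensor as a sum of tensors of rank one, see \cite{KB}. They can be recovered only if that expression is unique, and the tensor is then called {\it identifiable}. A space whose general tensor is identifiable carries a canonical form, in the classical sense of the term. Few such spaces are known, and one would like to list them all.

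For symmetric tensors the list was completed by Galuppi and Mella \cite{GM}, after \cite{Me1} and \cite{Me2}. It consists of binary forms of odd degree, ternary quintics and quaternary cubics. For partially symmetric tensors, special cases were treated by Fontanari \cite{Fo}, and surfaces fall under the work of Ciliberto and Russo \cite{CR}. Casarotti and Mella \cite{CM} proved that the general tensor of
$$\Sym^{d_1}\C^{n_1+1}\otimes\cdots\otimes\Sym^{d_r}\C^{n_r+1}$$
is not identifiable if $d_i>n_i+1$ for all $i$ and the expected generic rank exceeds $2\sum n_i$. Since then, non defectiveness has been established whenever all $d_i\geq 3$ \cite{GO}, \cite{ABGO}, \cite{Ba2}. By \cite{MM} this gives identifiability for almost all subgeneric ranks, but it does not decide the generic rank.

The hypothesis $d_i>n_i+1$ comes from the Noether--Fano inequalities. Here we use different obstructions. They allow us to lower it to $d_i\geq 2$, to drop the assumption on the rank, and to find all exceptions.

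\begin{thm}\label{main}
Let $n_i\geq 1$ and $d_i\geq 2$ for $1\leq i\leq r$. The general tensor of $\Sym^{d_1}\C^{n_1+1}\otimes\cdots\otimes\Sym^{d_r}\C^{n_r+1}$ is identifiable if and only if, up to the order of the factors, one of the following holds:
\begin{itemize}
\item[i)] $r=1$, and either $n_1=1$ and $d_1$ is odd, or $(n_1,d_1)\in\{(2,5),(3,3)\}$;
\item[ii)] $r=2$, $n_1=1$, $d_1$ is odd and $d_2=2$.
\end{itemize}
\end{thm}

The case $r=1$ is \cite{GM}. The method also reaches factors of degree one. In the next statement the hypothesis does not depend on $c$ once $c\geq m$.

\begin{thm}\label{linear}
Let $d_i\geq 2$, $m=\sum n_i$ and $c\geq 1$. Assume that $\sum_{d_i\neq 3}n_i\notin\{1,2\}$ and
$$\prod_i\binom{n_i+d_i}{n_i}\geq\big(m+\min\{c,m\}\big)\prod_i\binom{n_i+\lceil d_i/2\rceil}{n_i}.$$
Then the general tensor of $\C^c\otimes\Sym^{d_1}\C^{n_1+1}\otimes\cdots\otimes\Sym^{d_r}\C^{n_r+1}$ is not identifiable.
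\end{thm}

Proposition~\ref{positive} and Theorem~\ref{squares} give further cases, with any number of linear factors.

Our starting point is that a birational morphism cannot fold the real points of its source, because its critical values have codimension at least two. A sum of squares with enough isolated real zeros produces a fold of the secant map. This argument needs no information on the dimension of secant varieties or on contact loci. The formats it misses are treated by counting the divisors contracted by a tangential projection.

Section~\ref{sec:notation} fixes notation and collects results from the literature. Section~\ref{sec:real} develops the real obstruction and proves Theorem~\ref{linear}. Section~\ref{sec:contracted} contains the count of contracted divisors, whose hypotheses are verified in Section~\ref{sec:horace}. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

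\section{Notation}\label{sec:notation}

Varieties are complex. We write $V^k_d$ for $\p^k$ embedded by $\mathcal O(d)$. Such a factor is a {\it line} if $k=1$, {\it quadratic} if $d=2$ and {\it cubic} if $d=3$. Let
$$X=V^{n_1}_{d_1}\times\cdots\times V^{n_r}_{d_r}\subset\p(V)$$
be a Segre-Veronese variety of dimension $n$. Let $L=\mathcal O(d_1,\ldots,d_r)$, let $N=N(X)=\dim V$, and let $\widehat X\subset V$ be the affine cone.

\begin{dfn}
The variety $X$ is {\it perfect} if $g:=N/(n+1)$ is an integer. In this case let $S_g$ be the smooth variety of unordered $g$-tuples of distinct non zero vectors of $\widehat X$, and let $\Sigma:S_g\to V$ be the sum. We say that $X$ is {\it generically identifiable} if it is perfect and $\Sigma$ is birational.
\end{dfn}

By a dimension count, this is equivalent to the identifiability of the general tensor of $V$.

A finite scheme is {\it independent} if it imposes independent conditions on the sections of $L$. We denote by $h_X(s)$ the dimension of the space of sections singular at $s$ general points, and by $\sigma(X)$ the largest number of independent double points. By Terracini's Lemma, $X$ is non defective if and only if $h_X(s)=\max\{0,N-s(n+1)\}$ for all $s$.

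\begin{dfn}
Let $\F$ be the class of Segre-Veronese varieties such that all degrees are at least $2$, some degree is at least $3$, and all quadratic factors are lines.
\end{dfn}

\begin{thm}\label{nondef}
A member of $\F$ is non defective unless it is $V^1_2\times V^1_{2a}$ or one of $V^2_4$, $V^3_4$, $V^4_4$, $V^4_3$. The last four have $\sigma=4,8,13,6$ respectively, and satisfy
\begin{equation}\label{almost}
h_X(s)\leq\max\{1,N-s(n+1)\}\quad\text{for all }s.
\end{equation}
\end{thm}

\begin{proof}
This is \cite{AH1} for one factor and \cite{LP} for products of lines. It is \cite{BBC} for $\p^1\times\p^m$, and \cite{GO}, \cite{ABGO} when all degrees are at least $3$. The remaining members are obtained from these by adding factors $V^1_2$. By \cite[Theorem 2]{Ba1}, $V^1_2\times Y$ is non defective if $Y$ is non defective of dimension $m\geq 3$ and $N(Y)>(m+1)^2$. This inequality holds by the next remark.
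\end{proof}

\begin{rem}\label{size}
If $Y\in\F$ has dimension $m\geq 2$, then $N(Y)\geq\binom{m+3}{3}$. Moreover $N(Y)\geq 2m(m+1)$, unless $Y=V^m_3$ with $m\leq 5$.
\end{rem}

When all $d_i\geq 2$ we set $A=\mathcal O(\lfloor d_1/2\rfloor,\ldots,\lfloor d_r/2\rfloor)$ and
$$N'=h^0(L-A),\qquad N''=h^0(L-2A),\qquad \omega(X)=N/N'.$$
For a variety named $Y$ we write $m,w,w',w''$ instead of $n,N,N',N''$. The number $\omega$ is multiplicative, and
$$\omega(V^k_d)=\prod_{l=1}^k\frac{d+l}{\lceil d/2\rceil+l}$$
increases along even $d$ and along odd $d$. Hence $\omega(X)\geq 1+n/3$. If all $d_i\geq 4$, then
$$\omega(X)\geq\varphi(n):=(1+n/4)(1+n/5)\geq n-1/2.$$

\section{Real folds of the secant map}\label{sec:real}

In this section $X$ is perfect and $V$ has a real structure preserving $\widehat X$. It is the standard one, except in Proposition~\ref{positive}.

\begin{rem}\label{bad}
Assume that $\Sigma$ is birational. By Zariski's Main Theorem there is a closed subvariety $B\subset V$, of codimension at least two, such that $\Sigma$ is an open immersion over $V\setminus B$. We enlarge $B$ so that it contains all sums of $g-1$ vectors of $\widehat X$. If $\Omega\subset V_\R$ is open and connected, then $\Omega\setminus B$ is connected and dense in $\Omega$.
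\end{rem}

\begin{prop}\label{positive}
Assume that the factors of $X$ of odd degree, if there are any, can be grouped in pairs of equal factors. Then $X$ is not generically identifiable.
\end{prop}

\begin{proof}
Twist the real structure so that conjugation exchanges the members of each pair. Let $H$ be the product of the forms $(\sum z_j^2)^{d/2}$ on the even factors and $(\sum z_jz'_j)^d$ on the pairs. It is a real linear form on $V$ with no zeros on $X(\R)\neq\emptyset$.

Let $C$ be the set of sums of $g$ vectors of $\widehat X(\R)\cap\{H\geq 0\}$. It is closed because $X(\R)$ is compact. If $\Sigma$ is birational, then $C\setminus B$ is also open and non empty. By Remark~\ref{bad} we get $C=V_\R$, although $H\geq 0$ on $C$.
\end{proof}

The following local version is much more flexible.

\begin{prop}\label{fold}
Let $\xi\in S_g(\R)$ and let $H\neq 0$ be a real linear form on $V$. Assume that $\xi$ is a critical point of $H\circ\Sigma$, and that the Hessian is positive definite on the real kernel of $d\Sigma_\xi$. Then $X$ is not generically identifiable.
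\end{prop}

\begin{proof}
Set $T=\Sigma(\xi)$, choose $e\in V_\R$ with $H(e)=1$, and take real coordinates $v$ centered at $\xi$. Suppose that $\Sigma(v_j)=T-\lambda_je$ with $\lambda_j\geq 0$ and $0\neq v_j\to 0$. Applying $H$ gives $\lambda_j=O(|v_j|^2)$. So a limit of $v_j/|v_j|$ lies in the kernel of $d\Sigma_\xi$ and the Hessian is not positive on it. This is excluded.

Hence there is a closed ball $U$ around $0$ such that $\Sigma(U\setminus\{0\})$ misses the half line $T-\R_{\geq 0}e$. Let $\Omega$ be an open ball around $T$ disjoint from $\Sigma(\partial U)$. If $\Sigma$ is birational, then $\Sigma(U)$ meets $\Omega\setminus B$ in an open and closed subset. This subset is non empty, because every real neighborhood of $\xi$ is Zariski dense. Therefore $\Omega\subset\Sigma(U)$, a contradiction.
\end{proof}

We produce such forms $H$ as sums of squares vanishing on a complete intersection. Real zero sets of this kind, and their Hilbert functions, are used in \cite{DK} to bound Carath\'eodory numbers of moment cones.

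Let $Y$ be a Segre-Veronese variety with all degrees at least $2$. Take $m$ sections of $A$ that are products of general real linear forms. They meet transversally in $A^m$ real points, and this persists under small real perturbations. So we may fix real sections $f_1,\ldots,f_m$ of $A$, general in the Zariski topology, whose common zero scheme $Z$ is reduced and consists of real points. Let $\rho=\rho(Y)$ be the number of conditions imposed by $Z$ on $L$.

\begin{lem}\label{koszul}
We have
$$\rho\geq w-mw'+\binom m2w''-\binom m3\big(h^0(L-3A)+h^2(L-3A)\big).$$
The bundle $L-3A$ has cohomology at most in degree $\sum_{d_i\neq 3}n_i$, and has none if $Y$ has a quadratic factor.
\end{lem}

\begin{proof}
The sheaf $\I_Z\otimes L$ has a Koszul resolution with terms $K_i=(L-iA)^{\oplus\binom mi}$, for $1\leq i\leq m$. The terms $K_1$ and $K_2$ have only $H^0$. For $i\geq 4$ all degrees of $L-iA$ are negative, so $K_i$ has only $H^m$. Splitting the resolution into short exact sequences gives
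$$h^0(\I_Z\otimes L)\leq h^0(K_1)-h^0(K_2)+h^0(K_3)+h^2(K_3).$$
The degree of $L-3A$ is $0$ on cubic factors, $-1$ on quadratic ones, and negative on the others. The last assertion follows from the K\"unneth formula.
\end{proof}

\begin{thm}\label{squares}
Let $S$ be a Segre variety of dimension $s\geq 0$, and let $X=Y\times S$ be perfect. Then $X$ is not generically identifiable in either of the following cases:
\begin{itemize}
\item[i)] $g\leq\rho(Y)$;
\item[ii)] $g\leq A^m$ and $(s+1)\lceil w/(n+1)\rceil\leq\rho(Y)$.
\end{itemize}
\end{thm}

\begin{proof}
We first choose distinct points $y_1,\ldots,y_g\in Z$ and real points $p_1,\ldots,p_g\in S$ such that the spaces $y_i\otimes T_{p_i}\widehat S$ are linearly independent. In case i), take the $y_i$ independent.

In case ii), distribute the $p_i$ among the coordinate points of $S$, using each at most $\lceil w/(n+1)\rceil$ times. Each $T_{p_i}\widehat S$ is spanned by coordinate vectors, and a given coordinate vector occurs for at most $(s+1)\lceil w/(n+1)\rceil\leq\rho$ indices $i$. By the uniform position principle any $\rho$ points of $Z$ are independent, so the choice works.

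Let $H=\ell\sum f_a^2$, where $\ell$ is a real section of the complementary multidegree that does not vanish at the points $(y_i,p_i)$. Lift these points to real vectors, with signs chosen so that $H\geq 0$ near them on $\widehat X(\R)$. The resulting point $\xi$ is critical for $H\circ\Sigma$. The Hessian is positive semidefinite, with kernel $\bigoplus y_i\otimes T_{p_i}\widehat S$. Since $d\Sigma_\xi$ is injective on this kernel, Proposition~\ref{fold} applies.
\end{proof}

\begin{cor}\label{numerical}
Let $X$ be perfect with all degrees at least $2$. Assume that $X$ has a quadratic factor or that $\sum_{d_i\neq 3}n_i\geq 3$. If
\begin{equation}\label{test}
g+\frac{n-1}{2}N''\geq N',
\end{equation}
and in particular if $\omega(X)\geq n+1$, then $X$ is not generically identifiable.
\end{cor}

\begin{proof}
By Lemma~\ref{koszul}, $\rho(X)-g\geq n\big(g-N'+\frac{n-1}{2}N''\big)\geq 0$.
\end{proof}

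A large linear factor requires more points than $Z$ provides. We place the additional ones, in conjugate pairs, on the hypersurface defined by the sum of squares.

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $X=Y\times\p^{c-1}$, which we may assume perfect. Set $\kappa=w/(m+c)$, so that $g=c\kappa=w-m\kappa$. The hypotheses force $m\geq 3$. Lemma~\ref{koszul} gives $\rho\geq w-mw'$; if all factors are cubic, use $w''>m$. If $g\leq\rho$, and in particular if $c\leq m$, then Theorem~\ref{squares} applies. If $\kappa<1$, a general $c\times w$ matrix has rank greater than $g$, so $\Sigma$ is not dominant.

We therefore assume $g>\rho$, $c>m$, $\kappa\geq 1$ and $w\geq 2mw'$. Set
$$\eta=w'-(m-1)w'',\qquad b=\min\{\lfloor\kappa\rfloor,\lfloor\eta/2\rfloor\}.$$
Factor by factor one has $w'/w''\geq w/w'$. Hence $\eta\geq w'/2+1$ and $\lfloor\eta/2\rfloor\geq w'/4$. From $g-\rho\leq m(w'-\kappa)$ we obtain
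$$g-\rho\leq\frac{\kappa(c-m)}2\leq(c-2)\lfloor\kappa\rfloor,\qquad g-\rho\leq mw'\,\frac{c-m}{c+m}\leq(c-2)\frac{w'}4.$$
The last inequality reads $c^2-(3m+2)c+4m^2-2m\geq 0$. The discriminant is negative for $m\geq 4$, and for $m=3$ the left side is $(c-5)(c-6)$. Thus
\begin{equation}\label{room}
g-\rho\leq(c-2)b.
\end{equation}

Let $\ell$ be a real section of $L-2A$ with no zeros on $Z$. Let $F$ be a general real member, close to $\ell\sum f_a^2$, of the linear system $\sum_{a,a'}f_af_{a'}H^0(L-2A)$. It is singular with definite Hessian at every point of $Z$. The divisor $Q=\{F=0\}$ is integral by Bertini's theorem, since $m\geq 3$.

\begin{claim}
At $b$ general points of $Q$, the double points of $Y$ impose independent conditions on $H^0(\I_Z\otimes L)$.
\end{claim}

\begin{proof}[Proof of the Claim]
By semicontinuity it suffices to find such points in the smooth locus of $\{\ell\sum f_a^2=0\}$. Choose a complex basis $\phi_1,\ldots,\phi_m$ of $\langle f_1,\ldots,f_m\rangle$ such that $\sum f_a^2$ vanishes on the smooth irreducible curve $\Gamma=\{\phi_2=\cdots=\phi_m=0\}$. Since $H^1(L-3A)=0$, the Koszul complex shows that $H^0(L-A)$ restricts on $\Gamma$ to a space of dimension at least $\eta\geq 2b$.

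At $b$ general points of $\Gamma$, the sections in $\phi_1H^0(L-A)$ therefore have arbitrary $1$-jets along $\Gamma$. The sections in $\sum_{a\geq 2}\phi_aH^0(L-A)$ vanish on $\Gamma$ and have arbitrary normal derivatives at these points.
\end{proof}

Choose a basis $e_0,\ldots,e_{c-1}$ of $\C^c$ with $e_{2l}=\overline{e_{2l-1}}$ for $1\leq l\leq\lfloor(c-1)/2\rfloor$, and with the other vectors real. Let $j\in\{g-\rho,g-\rho+1\}$ be even. We define $\xi\in S_g(\R)$ using two kinds of vectors.
\begin{itemize}
\item[-] There are $g-j$ real vectors $y_i\otimes e_0$, where the $y_i$ are independent points of $Z$. The signs are chosen so that the Hessians of $F$ are positive.
\item[-] There are $j$ vectors $y_i\otimes e_l$, with $y_i\in Q$ and $e_l$ not real. They come in conjugate pairs, and at most $b$ of them involve a given $e_l$. This is possible by (\ref{room}).
\end{itemize}
Conjugate pairs are Zariski dense in $Q\times Q$, so the last $j$ points may be taken general in $Q$.

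Fix an index $l\geq 1$ that is used, and double the points $y_i$ attached to $e_l$. Together with the other $y_i$ they form a subscheme of $Y$ of length at most $g+m\kappa=w$. It is independent. Indeed the Claim takes care of the double points and of the points in $Z$. The sections through them restrict injectively to $Q$, because $F$ is smooth at the doubled points. So the remaining general points of $Q$ impose independent conditions. In particular $y_1,\ldots,y_g$ are independent.

Write a real tangent vector at $\xi$ as $(t_i,\gamma_i)_i$, with $t_i\in T_{y_i}Y$ and $\gamma_i\in\C^c$, and assume that it is killed by $d\Sigma$. The components along $e_l$, for $l\geq 1$, show that $t_i=0$ at all points of the second kind. Let $H=F\otimes e_0^*$. Then $\xi$ is critical for $H\circ\Sigma$, and the Hessian is
$$\sum_{\text{first kind}}\operatorname{Hess}F(t_i,t_i)+2\sum_{\text{second kind}}dF(t_i)\,e_0^*(\gamma_i).$$
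On our vector the second sum vanishes, and the first is positive unless all $t_i$ are zero. In that case $\sum y_i\otimes\gamma_i=0$, so the vector is zero. We conclude by Proposition~\ref{fold}.
\end{proof}

\section{Divisors contracted by the tangential projection}\label{sec:contracted}

Let $X$ be perfect and let $x_1,\ldots,x_{g-1}\in X$ be general points. Let $\h$ be the space of sections of $L$ singular at them. It defines the tangential projection $\tau_{g-1}$.

\begin{thm}[{\cite{Me1}, \cite[Corollary 4.5]{CR}}]\label{bronowski}
If $X$ is generically identifiable, then $\tau_{g-1}:X\dashrightarrow\p^n$ is birational.
\end{thm}

A {\it $(2,3)$-point} is a subscheme defined, in some local coordinates $t,z_1,\ldots,z_{n-1}$, by the ideal $(t^3,t^2z_i,z_iz_j)$. It has length $2n+1$. These schemes come from the study of tangential varieties \cite{CGG}.

\begin{dfn}
A perfect $X$ has {\it property} (E) if the following hold.
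\begin{itemize}
\item[(E1)] Some union of a $(2,3)$-point and $g-2$ double points is independent.
\item[(E2)] For each factor that is a line, there are $g$ independent double points, two of which have the same image in that line.
\end{itemize}
\end{dfn}

Call an index $i$ {\it small} if $g\leq(n+1)d_i-n_i$. In the rest of this section we assume:
\begin{itemize}
\item[$(*)$] $X$ is perfect, $r\geq 2$, $n\geq 3$, and some degree is odd. Moreover either $X\in\F$, or $X=V^k_2\times Y$ with $Y\in\F$ and $m\geq 3$, or $X=V^2_2\times V^2_3$.
\end{itemize}

\begin{lem}\label{small}
Unless $X$ is one of
\begin{equation}\label{three}
V^1_2\times V^3_3,\qquad V^1_3\times V^2_3,\qquad V^2_2\times V^2_3,
\end{equation}
there is at most one small index, and the corresponding factor is a line.
\end{lem}

\begin{proof}
Write $X=V^a_d\times X'$, where the first factor is small, and set $b=\dim X'$. Then $N<(n+1)^2d$. We use the inequality
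$$\binom{p+2}2\binom{q+3}3\geq 3(p+q+1)^2\quad\text{for }p,q\geq 2,\ (p,q)\neq(2,2),(3,2).$$
It holds at $(2,3)$ and $(4,2)$, and the ratio of the two sides increases with $p$ and $q$.

Let $a\geq 2$. The inequality, together with $N=60$ for $V^2_2\times V^2_3$, excludes $d=2$. For $d\geq 3$ we have $\binom{a+d}{d}/d\geq\binom{a+3}3/3$. So $b\geq 2$ forces $a=2$ and $X'=V^b_2$ with $b\leq 3$, and then $X=V^2_2\times V^2_3$ by $(*)$. If $X'=V^1_\delta$, smallness reads
$$(\delta+1)\binom{a+d}d\leq(a+2)\big((a+2)d-a\big).$$
The solutions $(a,d,\delta)$ are $(3,3,2)$, $(2,3,3)$, and $(2,d,2)$ with $d\leq 6$. The last ones violate $(*)$.

Now let two lines be small, and let $X''$ be the product of the other factors. If $b\geq 3$, then by $(*)$ $X''$ is not a single quadratic factor, so $N(X'')\geq 3\binom b2$. Hence $N(X')\geq 9\binom b2\geq(b+2)^2$, a contradiction. If $b=2$, let $d$ be the lower of the two degrees. Then $3(d+1)^2\leq N\leq 16d-4$. This forces $X=(V^1_2)^3$, against $(*)$.
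\end{proof}

\begin{thm}\label{picard}
If $X$ satisfies $(*)$ and has property {\rm(E)}, then it is not generically identifiable.
\end{thm}

\begin{proof}
Assume the contrary, so that $\tau_{g-1}$ is birational. Let $J$ be the determinant of the $1$-jets of a basis of $\h$. It is a non zero section of $K_X+(n+1)L$, of degree $(n+1)d_i-n_i-1$ on the $i$-th factor. It vanishes at a further point $x$ exactly when the double points at $x_1,\ldots,x_{g-1},x$ are dependent. It vanishes on all contracted divisors, and has multiplicity at least $n+2$ at each $x_j$.

Let $\widetilde X$ be the blow up of the $x_j$, with exceptional divisors $E_j$. By (E1) and homogeneity, $\h$ contains sections whose quadratic parts at $x_1$ are $t^2,tz_1,\ldots,tz_{n-1}$ modulo $(z_1,\ldots,z_{n-1})^2$. Hence $E_1$ is not contracted, and by symmetry no $E_j$ is.

Remove from $\widetilde X$ the indeterminacy locus and the contracted divisors. What remains is isomorphic to an open subset of $\p^n$. So $\Pic\widetilde X$ is generated by the contracted divisors and by the moving part of $\h$. As the $x_j$ are general, permuting the $E_j$ preserves the class of the moving part and the set of classes of contracted divisors. Since $g-1\geq 2$, not every class of $\Pic\widetilde X$ is symmetric.

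Thus there is a contracted prime divisor $D\subset X$ whose multiplicities at the $x_j$ are not all equal. Every permutation of these multiplicities occurs for a contracted divisor of the same multidegree $(a_1,\ldots,a_r)$. There are at least $g-1$ such divisors, so
$$(g-1)a_i\leq(n+1)d_i-n_i-1.$$
In particular $a_i>0$ only for small $i$. The divisor $D$ is not a fiber of the projection to a line, since it contains some $x_j$ and (E2) holds. By Lemma~\ref{small}, $X$ is one of the varieties (\ref{three}).

In these cases $g-1=11,9,11$, and $J$ has bidegree $(8,11)$, $(10,9)$, $(7,12)$ respectively. So $D$ has bidegree $(0,1)$, or possibly $(1,1)$ in the second case. It is smooth and contains $p$ of the points, with $1\leq p\leq 5$. The degree of $J$ gives $\binom{g-1}p\leq 12$, hence $p=1$.

Remove from $J$ one such divisor through each $x_j$. We are left with a divisor of multiplicity at least $n+1$ at all the $x_j$, and of bidegree at most $(8,0)$, $(10,0)$, $(7,1)$ respectively. The first two cases are clearly impossible. The third gives a plane septic with multiplicity at least $4$ at $11$ general points, which would contain the $55$ lines joining them.
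\end{proof}

\section{Specializations to a hyperplane}\label{sec:horace}

We verify property (E) by the Horace method. Let $Y$ have dimension $m\geq 2$ and all degrees at least $2$, and assume that it satisfies (\ref{almost}). Set $X_{k,j}=V^k_j\times Y$ and $X_{0,j}=Y$. For a fixed $k\geq 1$ put
$$n=k+m,\qquad N_j=w\binom{k+j}j,\qquad M_j=N_j-N_{j-1},\qquad h_j=h_{X_{k,j}},\qquad h_0=h_Y.$$
``Degree $j$'' refers to the first factor, and $\Pi=\p^{k-1}\times Y$ is the divisor given by a hyperplane of that factor.

\begin{lem}[{\cite[Lemma 2.3]{AH2}}]\label{diff}
Let $W$ be a finite scheme and let $q_1,\ldots,q_\epsilon\in\Pi$ be general. Assume that:
\begin{itemize}
\item[-] no non zero section of degree $d$ on $\Pi$ vanishes on $W\cap\Pi$ and at the $q_i$;
\item[-] the sections of degree $d-1$ through the residual scheme $\operatorname{Res}_\Pi W$ and the double points of $\Pi$ at the $q_i$ form a space of dimension $a$.
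\end{itemize}
Then the sections of degree $d$ through $W$ and $\epsilon$ general double points form a space of dimension at most $a$.
\end{lem}

The usual statement has $a=0$. One reduces to it by adding $a$ general points to $W$. In degree one we use the splitting argument of \cite{AOP} and \cite{BCC}.

\begin{lem}\label{slices}
Let $t\geq 2$ and $\delta=N_1-(n+1)t$. Take $t$ double points, distributed as evenly as possible over the coordinate points of $\p^k$ and otherwise general. The sections of degree one through them form a space of dimension at most $\max\{0,\delta+k(m-1)\}$. If $\delta\geq k(m-1)$, the double points are independent, and fewer than $w/(m+1)$ of them lie over each coordinate point.
\end{lem}

\begin{proof}
Let $t_l$ points lie over the $l$-th coordinate point. A section $\sum z_lF_l$ is singular at all the points if and only if each $F_l$ is singular at the corresponding $t_l$ points of $Y$ and vanishes at the other $t-t_l\geq 1$. By (\ref{almost}) the dimension is $\sum\max\{0,b_l\}$, where $b_l=w-t-mt_l$.

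The $b_l$ have sum $\delta$ and differ by at most $m$. If one of them is positive, all are at least $1-m$, which gives the bound. If one is negative, all are at most $m-1$, so $\delta<k(m-1)$. Finally $b_l\geq 0$ implies $(m+1)t_l<w$.
\end{proof}

For $X=X_{k,d}$, with $d\geq 2$, define
$$x=\sigma(X_{k-1,d}),\qquad\epsilon=M_d-nx,\qquad u=\Big\lfloor\frac{N_d}{n+1}\Big\rfloor-x-\epsilon.$$
We assume $x\geq 2$ and $u\geq 2$, as will be the case in all applications. If $X_{k-1,d}$ is non defective, then $\epsilon\leq n-1$. If $X$ is perfect, then
\begin{equation}\label{count}
(n+1)u+n\epsilon+x=N_{d-1}.
\end{equation}

\begin{lem}\label{horace}
Let $X=X_{k,d}$ be perfect. Assume that:
\begin{itemize}
\item[a)] the union of $u-1$ general double points, a double point at a general $p\in\Pi$, and $\epsilon$ general double points of $\Pi$ is independent in degree $d-1$;
\item[b)] $h_{d-2}(u-1)\leq 2$.
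\end{itemize}
Then $X$ is non defective and has property {\rm(E)}.

For $d\geq 3$, condition {\rm a)} holds if there is $1\leq y\leq u$ with $y+\epsilon\leq\sigma(X_{k-1,d-1})$ such that, setting $v=u-y$ and $\theta=N_{d-2}-(n+1)v$,
\begin{equation}\label{second}
h_{d-2}(v)=\theta,\qquad h_{d-3}(v)\leq\theta-y.
\end{equation}
\end{lem}

\begin{proof}
Let $\E$ be the space of sections through the scheme in a). It has dimension $x$ by (\ref{count}). A member of $\E$ vanishing on $\Pi$ gives a section of degree $d-2$ singular at $u-1$ general points and vanishing at $p$. By b) and homogeneity, these form a space of dimension at most one. Hence $x-1$ general points of $\Pi$ cut $\E$ down to dimension one.

Let $W$ consist of the double points at these $x-1$ points, the $u-1$ general double points, and a $(2,3)$-point at $p$ for which $t$ is an equation of $\Pi$. The trace of the $(2,3)$-point is a double point of $\Pi$, and its residual is the double point of $X$ at $p$. So Lemma~\ref{diff} applies with $a=1$. This proves (E1).

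Now let all $u$ points be general. By b) we have $h_{d-2}(u)=0$, so $\E$ restricts injectively to $\Pi$. Lemma~\ref{diff}, with $a=0$, gives $g$ independent double points, $x$ of which lie on $\Pi$. Thus $X$ is non defective, and (E2) holds for the first factor when $k=1$.

Let $V^1_\delta$ be a factor of $Y$. From $h_{d-2}(u)=0$ we get $h_0(u)=0$. Hence $(m+1)u\geq w\geq(\delta+1)\binom{m+1}2$, so $u>\delta$. A non zero member of $\E|_\Pi$ vanishes on at most $\delta$ fibers of the projection to $V^1_\delta$. So the first of the $x$ points can be chosen in the fiber through one of the $u$ points. This proves (E2).

For the last statement, move $y-1$ of the general points in a) to $\Pi$. The trace consists of $y+\epsilon$ independent double points of $\Pi$. The residual consists of $v$ general double points and $y$ general points of $\Pi$. It is independent in degree $d-2$ by (\ref{second}).
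\end{proof}

\begin{lem}\label{quadratic}
Let $d=2$ and $x-\epsilon\geq k(m-1)$.
\begin{itemize}
\item[i)] If $h_0(u)=0$, there are $\lfloor N_2/(n+1)\rfloor$ independent double points on $X_{k,2}$, of which $x$ lie on $\Pi$.
\item[ii)] If $X_{k,2}$ is perfect and $h_0(u-1)\leq 2$, then it is non defective and has property {\rm(E)}.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma~\ref{slices} with $t=u+\epsilon$, for which $\delta\geq x-\epsilon$. Take $\Pi$ through all coordinate points but one. We get $u+\epsilon$ double points, independent in degree one, fewer than $w/(m+1)$ of which lie off $\Pi$.

In i) we have $(m+1)u\geq w$, so at least $\epsilon$ of them lie on $\Pi$. We conclude by Lemma~\ref{diff}, as in the previous proof. In ii) we have $(m+1)(u-1)\geq w-2$, so at least $\epsilon+1$ of them lie on $\Pi$, and Lemma~\ref{horace} applies.
\end{proof}

The following is the main result of this section.

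\begin{prop}\label{list}
Let $X=V^k_d\times Y$ be perfect with some odd degree, where $Y\in\F$ and $m\geq 2$. Then $X$ has property {\rm(E)} in the following cases:
\begin{itemize}
\item[1)] $k=1$ and $d=2$;
\item[2)] $k=1$ and all degrees are at least $3$;
\item[3)] $d\in\{2,3\}$, $Y$ is non defective, $m\geq 3$, $w\geq 48$ and $2\leq k\leq\max\{9,m\}$;
\item[4)] $k=2$, $d\geq 2$, $Y=V^m_3$ and $(d,m)\neq(3,2)$;
\item[5)] $k=d=2$ and $Y=V^1_3\times V^2_3$.
\end{itemize}
\end{prop}

\begin{proof}
1) Perfectness excludes $Y=V^2_3$ and $Y=V^4_3$. So $Y$ is non defective and $\epsilon\leq m$. For $V^3_3$ and $V^5_3$ we have $(x,\epsilon)=(5,0)$ and $(9,2)$. Otherwise $x\geq 2m$ by Remark~\ref{size}. In all cases $x-\epsilon\geq m-1$. By (\ref{count}), the condition $h_0(u-1)\leq 2$ reads
$$(m-1)w\geq(m+2)(m\epsilon+m-1).$$
For $m=2$ we have $4\mid w$, so either $w\geq 20$ or $(w,\epsilon)\in\{(12,0),(16,1)\}$. For $m=3$, either $w\geq 30$ or $(w,\epsilon)=(20,0)$. For $m\geq 4$, either $w\geq 2m(m+1)$ or $(m,w,\epsilon)=(5,56,2)$. The inequality holds each time, and Lemma~\ref{quadratic} applies.

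\smallskip
2) Take $y=x-\epsilon$ in Lemma~\ref{horace}, so that $\theta=2y$. For
$$Y=V^2_3,\ V^3_3,\ V^4_3,\ V^5_3,\ V^2_4,\ V^3_4,\ V^4_4$$
we find $y=2,5,1,7,1,5,8$. In the other cases $y\geq m$. Hence $y\geq 1$, and $2y\geq m-1$ unless $Y=V^4_3$. In that case perfectness gives $d\geq 5$.

By Theorem~\ref{nondef} and Lemma~\ref{slices} we get $h_{d-2}(v)=2y$. For $d\geq 4$ they also give $h_{d-3}(v)\leq\max\{0,2y-w+m-1\}=0$, because $w\geq(m+1)y$. For $d=3$ we have $(m+2)v=2(w-y)$, so $h_0(v)\leq y$ by (\ref{almost}). This proves (\ref{second}). Finally $h_{d-2}(u-1)=2$ if $y=1$, and for $y\geq 2$
$$h_{d-2}(u-1)\leq\max\{0,2y-(m+2)(y-1)+m-1\}\leq 1.$$

\smallskip
3) Since $m\geq 3$ we have $w\geq(m+1)(m+2)$. For $k\geq 2$ this gives
\begin{equation}\label{M2}
M_2\geq n(k+1)(m+1)=n(km+n+1).
\end{equation}
In the stated range of $k$ we also have
\begin{equation}\label{range}
w\geq\frac{2(m+1)(m+k)^3}{(m-1)k(k+2m+1)}.
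\end{equation}
Indeed the right side is convex in $k>0$, as its partial fraction expansion shows. At $k=2$, $9$ and $m$ its values are
$$\frac{(m+1)(m+2)^3}{(m-1)(2m+3)},\qquad\frac{(m+1)(m+9)^3}{9(m-1)(m+5)},\qquad\frac{16m^2(m+1)}{(m-1)(3m+1)}.$$
Each is at most $\max\{48,\binom{m+3}3\}$.

Let $d=2$, and do not assume perfectness for the moment. We show by induction on $k$ that Lemma~\ref{quadratic} i) applies. By the previous step, or by Theorem~\ref{nondef} if $k=2$, we have $x=\lfloor M_2/n\rfloor$. So $\epsilon\leq n-1$, and $x-\epsilon\geq km$ by (\ref{M2}). Inequality (\ref{range}) is equivalent to
$$N_1-\frac{M_2}n-n(n-1)\geq\frac{(n+1)w}{m+1}+n.$$
The left side is at most $N_1-x-n\epsilon=(n+1)u+\eta$, where $\eta\leq n$ is the remainder of $N_2$ modulo $n+1$. Hence $(m+1)u\geq w$ and $h_0(u)=0$. If $\eta=0$ we even get $(m+1)(u-1)>w-1$, so Lemma~\ref{quadratic} ii) applies.

Let $d=3$. Then $x=\lfloor M_3/n\rfloor$ and $\epsilon<n\leq x\leq M_2/3$. By (\ref{count}), $(n+1)(u+\epsilon)\leq N_2$. The configuration just found in degree two has at least $n\geq\epsilon+1$ points on $\Pi$, so condition a) holds. Using (\ref{M2}) and $km\geq n$ we get
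$$(n+1)(u-1)-N_1=M_2-x-n\epsilon-n-1\geq\tfrac23M_2-n^2-1\geq km.$$
So $h_1(u-1)=0$ by Lemma~\ref{slices}, and Lemma~\ref{horace} applies.

\smallskip
4) and 5) Let $d=2$. For $Y=V^3_3$, $V^4_3$ and $V^1_3\times V^2_3$ we find
$$(x,\epsilon,u)=(12,0,8),\quad(17,3,10),\quad(24,0,16).$$
Both parts of Lemma~\ref{quadratic} apply. The case $Y=V^m_3$ with $m\geq 5$ is in 3).

For $V^2_2\times V^2_3$ we exchange the roles of the factors. Take $k=2$, $d=3$ and $Y=V^2_2$, which satisfies (\ref{almost}). Proposition~\ref{series} below gives $(x,\epsilon,u)=(6,0,6)$ and $\sigma(X_{1,2})\geq\sigma(X_{1,1})=3$. With $y=3$ we have $h_1(3)=3=\theta$, $h_0(3)=0$ and $h_1(5)=0$. So Lemma~\ref{horace} applies. In particular $V^2_2\times V^m_3$, which is always perfect, is non defective for all $m\geq 2$.

Return to $Y=V^m_3$. For $d=3$ and $m\geq 3$ the argument in 3) applies unchanged.

Let $d\geq 4$. Set $x'=\lfloor dw/n\rfloor$, $\epsilon'=dw-nx'$ and $y=x'-\epsilon$. Then $x'\geq 2n$, so $y\geq n+1\geq 5$. Moreover $\theta=x-\epsilon'+y$, and $y\leq\theta\leq(2d+1)w/4$. Therefore $v\geq 2$, $h_{d-2}(v)=\theta$, and
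$$N_{d-3}-(n+1)v=\theta-(d-1)w\leq-\tfrac34w\leq-2(m-1).$$
This gives $h_{d-3}(v)=0$, so (\ref{second}) holds. Finally $x\leq\frac54(x'+1)\leq\frac52y$. Hence $\theta\leq\frac72y\leq(n+1)(y-1)$ and $h_{d-2}(u-1)=0$.
\end{proof}

\section{Generic identifiability of Segre-Veronese varieties}\label{sec:proof}

We begin with the identifiable cases. They follow from the classical simultaneous diagonalization of two quadrics; see \cite{CR} for $k=1$.

\begin{prop}\label{series}
For all $e,k\geq 1$ the variety $V^1_{2e-1}\times V^k_2$ is generically identifiable.
\end{prop}

\begin{proof}
Here $g=e(k+1)$. Let $U=\Sym^{e-1}\C^2\otimes\C^{k+1}$, which has dimension $g$. There is a linear embedding $V\to\C^2\otimes\Sym^2U$ sending $a^{2e-1}\otimes b^2$ to $a\otimes(a^{e-1}\otimes b)^2$.

A sum of $g$ general vectors of $\widehat X$ is sent to a pencil of quadrics $\sum a_i\otimes z_i^2$, where the $z_i$ are a basis of $U$ and the $a_i$ are pairwise not proportional. The pencil has a non degenerate member, so in any expression with $g$ summands the vectors of $U$ form a basis. They are then the eigenvectors of the pencil, whose eigenvalues are distinct. So the summands are unique, and $\Sigma$ is birational.
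\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite{GM} and Proposition~\ref{series} we may assume that $r\geq 2$ and that $X$ is perfect and not of type ii). We must show that it is not generically identifiable. By Proposition~\ref{positive} we may assume that some degree is odd and that $X\neq V^2_3\times V^2_3$.

Every variety in Proposition~\ref{list} satisfies $(*)$. In view of Theorem~\ref{picard}, it suffices to find $X$ in that list or to apply Corollary~\ref{numerical}.

\smallskip
{\it Case 1: $X=V^{k_1}_2\times V^{k_2}_2\times Y$ with $k_1,k_2\geq 2$.} Set $K=k_1+k_2$. Since $(1+k_1/2)(1+k_2/2)\geq K$, we have $\omega(X)\geq n+1$ as soon as $K(\omega(Y)-1)\geq m+1$. This fails only for $Y=V^2_3$ with $K=4$, and for $Y=V^1_3$ with $K\leq 5$. The only perfect case is $V^2_2\times V^2_2\times V^1_3$. There $(g,N',N'')=(24,27,2)$ and (\ref{test}) holds.

\smallskip
{\it Case 2: $X=V^k_2\times Y$ with $k\geq 2$ and $Y\in\F$.} Here $m\geq 2$, and (\ref{test}) reads
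\begin{equation}\label{testq}
w(k+1)(k+2)+w''(n^2-1)-2w'(k+1)(n+1)\geq 0.
\end{equation}

For $m=2$ this is $(k+3)A^2\geq w$, where $A^2=w-2w'+w''$ is computed on $Y$. We have $w>5A^2$ only for $V^2_3$, $V^2_5$, and the products of two lines of degrees $(2,3)$, $(3,3)$, $(3,5)$, $(3,7)$. For these
$$(w,A^2)=(10,1),\ (21,4),\ (12,2),\ (16,2),\ (24,4),\ (32,6).$$
Perfectness implies that $k+3$ divides $2w$. So only $V^2_2\times V^2_3$ is left, and it is in Proposition~\ref{list} 4).

Let $m\geq 3$ and $w\geq 48$. Then $Y$ is non defective, and Proposition~\ref{list} 3) covers $k\leq 9$. For $k\geq 10$ we have $\omega(X)\geq n+1$ provided that $\omega(Y)\geq(m+11)/6$. This follows from $\omega(Y)\geq 1+m/3$ for $m\geq 5$, from $\omega(Y)\geq 8/3$ for $m=4$, and from $\omega(Y)\geq 64/27$ for $m=3$.

For $m\geq 3$ and $w<48$ there are five varieties $Y$.
$$\begin{array}{c|c|c|c}
Y&(w,w',w'')&\text{left side of (\ref{testq})}&\text{negative for}\\ \hline
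V^3_3&(20,10,4)&4k^2-16k-8&k=2,3,4\\
V^4_3&(35,15,5)&10k^2-35k-5&k=2,3\\
V^1_3\times V^2_3&(40,18,6)&10k^2-24k-16&k=2\\
V^1_2\times V^2_3&(30,12,3)&9k^2-12k-12&\text{no }k\geq 2\\
V^1_2\times V^1_2\times V^1_3&(36,12,2)&14k^2-8&\text{no }k\geq 2
\end{array}$$
The entries with $k=3,4$ are not perfect. Those with $k=2$ are in Proposition~\ref{list} 4) and 5).

\smallskip
{\it Case 3: $X\in\F$ and some factor is a line.} For $n\geq 3$ use Proposition~\ref{list} 1) or 2). For $n=2$ both degrees are at least $3$ and $g>4$, so the theorem of \cite{CM} recalled in the introduction applies; see also \cite{CR}.

\smallskip
From now on all $n_i\geq 2$ and all $d_i\geq 3$. For $d=4$ and for $d\geq 6$ we have $\omega(V^2_d)\geq 12/5$ and $\omega(V^3_d)\geq 24/7$.

\smallskip
{\it Case 4: there is no cubic factor.} We have $\omega(X)\geq\varphi(n_1)\varphi(n-n_1)$, which is at least $n+1$ when $n\geq 6$. For $n=4,5$ the bounds above give $\omega(X)\geq n+1$, unless both degrees are $5$. The variety $V^2_5\times V^2_5$ is not perfect. For $V^2_5\times V^3_5$ we have $(g,N',N'')=(196,200,12)$, and (\ref{test}) holds.

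\smallskip
{\it Case 5: $X=V^k_3\times Y$, with $k$ minimal among the cubic factors.} If $m=2$, apply Proposition~\ref{list} 4) with the two factors exchanged. So let $m\geq 3$.

If $Y$ has a cubic factor, then $k\leq m$. Proposition~\ref{list} 3) applies unless $Y$ is $V^3_3$ or $V^4_3$. For these, perfectness forces $k=2$, and we use Proposition~\ref{list} 4).

Assume that $Y$ has no cubic factor. For $Y=V^4_4$ and $Y=V^3_4$ we have $\omega(Y)=14/3$ and $7/2$. So $\omega(X)\geq n+1$, except for $V^2_3\times V^3_4$, which is not perfect. Any other $Y$ is non defective with $w\geq 56$, and Proposition~\ref{list} 3) covers $k\leq 9$.

Finally let $k\geq 10$. If $m\geq 4$, then
$$\omega(X)\geq\varphi(m)(1+k/3)\geq m-\tfrac12+\tfrac65k\geq n+1.$$
If $Y=V^3_d$ with $d\geq 6$, then $\omega(X)\geq\frac87(k+3)\geq n+1$. For $Y=V^3_5$ inequality (\ref{test}) becomes $7(k+3)\geq 6(k+4)$, which holds. This completes the proof.
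\end{proof}

\begin{rem}
We do not obtain a full classification when some $d_i=1$. Theorem~\ref{linear} covers, for instance, $\C^c\otimes\Sym^2\C^{a+1}\otimes\Sym^2\C^{b+1}$ for every $c$ when $(a-6)(b-6)\geq 32$. For Segre varieties a complete list is conjectured in \cite{HOOS}. There our arguments give only the formats whose factors are equal in pairs, by Proposition~\ref{positive}.
\end{rem}

\end{document}
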